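\documentclass[prd,twocolumn,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\eV}{\,{\rm eV}}
\newcommand{\MeV}{\,{\rm MeV}}
\newcommand{\seV}{\,{\rm s/eV}}

\begin{document}

\title{Excluding the minimal gravitational neutrino mass model\\ by its gravi-majoron decays}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the model of Dvali and Funcke, a condensate at a scale $\Lambda_G\lesssim1$~eV generates Dirac or Majorana neutrino masses, and neutrinos decay into its Nambu-Goldstone bosons, the gravi-majorons. Earlier bounds treated the decay couplings as free parameters. We show that they obey a sum rule. Summed over all bosons, every decay rate is fixed by the masses and by one number $y=m_i/v_i$, where the $v_i$ are the eigenvalues of the condensate. Solar neutrino data then give $y<3.2\times10^{-3}$ at 90\% CL, so the largest $v_i$ exceeds 15~eV. This holds for Dirac and Majorana neutrinos, both orderings, and any absolute mass. The minimal model needs $y\gtrsim0.05$ and is excluded at $5\sigma$ ($4\sigma$ if $\theta_{12}$ lies in the second octant). An approximate symmetry protects the relevant $\nu_2\to\nu_1$ transition charge against higher-dimensional operators. For normal ordering, the sum rule also implies $\tau_3/m_3>1.3\times10^{-6}$~s/eV for either neutrino nature. For hierarchical Majorana masses, KamLAND data give $\tau_2/m_2>8\times10^{-3}$~s/eV and $\tau_3/m_3>1.2\times10^{-4}$~s/eV.
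\end{abstract}

\maketitle

\section{Introduction}

Neutrino masses could come from physics at very low energies. Dvali and Funcke~\cite{DF} proposed that the chiral gravitational anomaly makes neutrinos condense at a scale $\Lambda_G\sim$~meV--eV, and that the condensate supplies their masses. The broken flavor symmetry leaves massless bosons $\phi$, called gravi-majorons in Ref.~\cite{FRV}. They appear only after photon decoupling, and their vertices soften at large momentum transfer. The model thereby escapes the usual cosmological, stellar, and laboratory limits on majorons, and it continues to be developed~\cite{DFV,GaoKhan}.

The decay $\nu_i\to\nu_j+\phi$ is not affected by the softening. Funcke, Raffelt, and Vitagliano~\cite{FRV} showed that its daughters distinguish Dirac from Majorana masses. For hierarchical Majorana neutrinos they found $\tau_2/m_2>1.1\times10^{-3}$~s/eV and $\tau_3/m_3>2.2\times10^{-5}$~s/eV from the absence of solar antineutrinos~\cite{KL04}. Picoreti et al.~\cite{Picoreti} raised the second limit to $7\times10^{-5}$~s/eV for decays into $\overline\nu_1$, and found no limit for scalar couplings with nearly equal masses. Dirac neutrinos produce no antineutrinos, and terrestrial data give only $\tau_3/m_3\gtrsim10^{-10}$~s/eV~\cite{Gago,Porto}. None of these results ruled out the model, because Refs.~\cite{DF,FRV} regard the off-diagonal couplings as adjustable.

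We point out that they are not adjustable. Reference~\cite{FRV} keeps a single boson, whose couplings do depend on unknown mixing angles. The decay rate, however, is a sum over all bosons, and the angles drop out of this sum. What remains is a Goldberger-Treiman relation~\cite{GT} between the rate and the condensate. Such relations are familiar from familon models~\cite{Wilczek,GNY,Feng}, and neutrino decay from broken flavor symmetries is an old idea~\cite{GV,Chacko}. Our contribution is to apply the relation to the gravitational model, to examine its stability, and to derive a solar bound that covers all of its masses and both neutrino natures. The limits on free couplings then become an exclusion of the model.

Section~\ref{sec:model} derives the sum rule, and Sec.~\ref{sec:rate} the resulting rates and spectra. Section~\ref{sec:bounds} confronts them with data, and we conclude in Sec.~\ref{sec:concl}.

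\section{Differences to models with free couplings}
\label{sec:model}

\subsection{Dirac or Majorana condensate}

By the minimal model we mean the pure Dirac and pure left-handed Majorana cases of Ref.~\cite{FRV}, without hard masses, in the effective description of Ref.~\cite{DF}. There the order parameter is a $3\times3$ matrix $X$, the masses are linear in the condensate, and their hierarchy comes from a flavor-invariant potential [Eqs.~(40) and (42) of Ref.~\cite{DF}]. With $X$ canonically normalized,
\begin{equation}\label{eq:L}
\mathcal L=\mathcal L_{\nu,\rm kin}+{\rm Tr}\,\partial_\mu X^\dagger\partial^\mu X-V(X)-\mathcal L_Y ,
\end{equation}
where
\begin{subequations}
\begin{align}
\mathcal L_Y&=y\,\overline\nu_LX\nu_R+{\rm h.c.}&&\text{(Dirac)}\\
\mathcal L_Y&=\tfrac12\,y\,\overline{\nu_L^c}X\nu_L+{\rm h.c.}&&\text{(Majorana)}.
\end{align}
\end{subequations}
In the Majorana case $X$ is symmetric. The potential is arbitrary, provided it respects the nonanomalous flavor group $\mathcal G$. This group is $SU(3)_L\times SU(3)_R\times U(1)_V$ in the Dirac case and $SU(3)$ in the Majorana case.

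In the mass basis, $\langle X\rangle={\rm diag}(v_1,v_2,v_3)$ and $m_i=yv_i$. Oscillation data show that the three $v_i$ are distinct. The model identifies the condensate and its decay constants with $\Lambda_G$, and its natural value is $\Lambda_G\sim m_\nu$, i.e., $y\sim1$~\cite{DF}. The heaviest mass is at least about 0.05~eV. Even at the upper end of the range, $\Lambda_G\sim1$~eV, one therefore needs
\begin{equation}\label{eq:need}
y\gtrsim0.05 .
\end{equation}

The invariants of a two-body decay are $m_i^2$, $m_j^2$, and zero, whatever the laboratory energy. As stressed in Ref.~\cite{FRV}, the low-energy vertex is thus the appropriate one also for MeV neutrinos.

\subsection{Sum rule}

We first show that \emph{every} off-diagonal component of $X$ is a Nambu-Goldstone boson. In the Majorana case, a traceless Hermitian generator $\epsilon$ shifts the vacuum by $\delta X=i(\epsilon X+X\epsilon^T)$. For $i\ne j$,
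\begin{equation}
\delta X_{ij}=(v_i-v_j)\,{\rm Im}\,\epsilon_{ij}+i(v_i+v_j)\,{\rm Re}\,\epsilon_{ij},
\end{equation}
which covers the whole complex plane. In the Dirac case, $\delta X=i(\epsilon^LX-X\epsilon^R)$ gives
\begin{equation}
\begin{pmatrix}\delta X_{ij}\\ \delta X_{ji}^*\end{pmatrix}
=i\begin{pmatrix}v_j&-v_i\\-v_i&v_j\end{pmatrix}
\begin{pmatrix}\epsilon^L_{ij}\\ \epsilon^R_{ij}\end{pmatrix},
\end{equation}
and this matrix is invertible because $v_i^2\neq v_j^2$. The off-diagonal components are thus massless for any $V$. They account for 6 of the 8 massless Majorana modes and for 12 of the 14 Dirac modes.

Their couplings can now be read off. For a Majorana pair we write $X_{ij}=(s-ip)/2$, with canonical real fields $s$ and $p$, and find
\begin{equation}
\mathcal L_{ij}=-\frac y2\,\overline\nu_i\,(s+ip\gamma_5)\,\nu_j .
\end{equation}
For a Dirac pair we write $X_{ij}=(S+iP)/\sqrt2$ and $X_{ji}^*=(S-iP)/\sqrt2$, with canonical complex fields $S$ and $P$, and find
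\begin{equation}
\mathcal L_{ij}=-\frac y{\sqrt2}\,\overline\nu_i\,(S+iP\gamma_5)\,\nu_j+{\rm h.c.}
\end{equation}
Let $g^{S}_{ij,k}$ and $g^{P}_{ij,k}$ be the scalar and pseudoscalar vertex factors of the $k$th real boson. Then, for every pair $i\neq j$,
\begin{equation}\label{eq:sumrule}
\sum_k|g^S_{ij,k}|^2=\sum_k|g^P_{ij,k}|^2=\NN\,\frac{y^2}{4},
\end{equation}
with $\NN=1$ for Majorana and $\NN=2$ for Dirac neutrinos.

The sums do not depend on the basis chosen for the massless bosons. The matrices that diagonalize the neutrino masses only redistribute the coupling among these bosons. They can decouple one boson from a given transition, but they cannot change the total.

\subsection{Higher-dimensional operators}
\label{sec:higher}

Since the condensate is nonperturbative, one may ask whether operators omitted from Eq.~\eqref{eq:L} can cancel the decay. For the pair that matters most in the Sun, there is an obstruction.

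Let $\theta(x)$ be the Nambu-Goldstone mode that rotates $\nu_1$ into $\nu_2$, equally for both chiralities, and let $\frac12f^2(\partial\theta)^2$ be its kinetic term. In any local, $\mathcal G$-invariant Lagrangian for $\nu$ and $X$, its scalar vertex has the form $G\,(m_2-m_1)/f$. We call $G$ the transition charge. Equation~\eqref{eq:L} gives $G=1$ and $f=2|v_2-v_1|$. In Appendix~\ref{app:AG} we show that, at tree level and in general,
\begin{equation}\label{eq:AG}
{\rm Re}\,G=1+\mathcal O\!\left[\frac{(v_2-v_1)^2}{\Lambda^2}\right],
\end{equation}
where $\Lambda\gtrsim\max v_i$ is the scale on which the operator coefficients vary with $X$. This is the analog of the Ademollo-Gatto theorem~\cite{AG}.

If the condensates follow the masses, the expansion parameter is at most $\Delta m^2_{21}/|\Delta m^2_{31}|\simeq0.03$, for either ordering and any absolute mass. The small solar splitting thus keeps $|G|$ from falling much below unity.

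\section{Neutrino decay rate}
\label{sec:rate}

\subsection{Sum of scalar and pseudoscalar channels}

Consider a relativistic parent of energy $E$ and a daughter of energy $xE$, and define $r=m_j^2/m_i^2$. Kinematics requires $r\le x\le1$, and $d\Gamma/dx=|\mathcal M|^2/(16\pi E)$. For a vertex factor $g$, the helicity-conserving and helicity-flipping amplitudes are~\cite{KimLam,FRV}
\begin{subequations}\label{eq:amp}
\begin{align}
|\mathcal M_{\rm cons}|^2&=|g|^2m_i^2\left(x+\frac rx\pm2\sqrt r\right)\\
|\mathcal M_{\rm flip}|^2&=|g|^2m_i^2\,(1-x)\left(1-\frac rx\right),
\end{align}
\end{subequations}
with the upper sign for a scalar and the lower sign for a pseudoscalar vertex. Their sum is $|g|^2(m_i\pm m_j)^2$, as the unpolarized trace requires. A flipped daughter is an antineutrino in the Majorana case and a sterile state in the Dirac case.

By Eq.~\eqref{eq:sumrule}, the terms $\pm2\sqrt r$ cancel in the sum over bosons, leaving
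\begin{subequations}\label{eq:spec}
\begin{align}
\frac{d\Gamma_{\rm cons}}{dx}&=\frac{\NN y^2m_i^2}{32\pi E}\left(x+\frac rx\right)\\
\frac{d\Gamma_{\rm flip}}{dx}&=\frac{\NN y^2m_i^2}{32\pi E}\,(1-x)\left(1-\frac rx\right).
\end{align}
\end{subequations}
These are the shapes for equal scalar and pseudoscalar couplings, which have served as a benchmark~\cite{Porto,Bustamante}. Here they are enforced by the symmetry. Different pairs $(i,j)$ emit different bosons, so their decays do not interfere.

Integration over $x$ gives
\begin{equation}\label{eq:rate}
\alpha_{ij}\equiv E\,\Gamma_{ij}=\frac{\NN y^2}{32\pi}\,\bigl(m_i^2-m_j^2\bigr)\,(1+r),
\end{equation}
and $m_i/\tau_i=\alpha_i=\sum_j\alpha_{ij}$. At fixed $y$, the unknown absolute mass changes each rate by at most a factor of two.

\subsection{Hierarchical and degenerate limits}

We use $\Delta m^2_{21}=7.5\times10^{-5}\eV^2$ and $\Delta m^2_{31}=2.5\times10^{-3}\eV^2$ for normal ordering~\cite{NuFIT}. The two lifetimes are then tied together,
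\begin{equation}\label{eq:ratio}
\frac{\alpha_3}{\alpha_2}=\frac{\Delta m^2_{31}(1+r_{31})+\Delta m^2_{32}(1+r_{32})}{\Delta m^2_{21}(1+r_{21})}<67 .
\end{equation}
To see the inequality, note that $r_{31}\le r_{21}$ and $r_{32}\le r_{21}+\Delta m^2_{21}/\Delta m^2_{31}$. The ratio is therefore largest at $m_1=0$. There it equals 66.6, and $\nu_3$ decays equally often to $\nu_1$ and $\nu_2$.

The fraction of decays that flip the helicity is
\begin{equation}
\beta(r)=\frac12+\frac{r\ln r}{1-r^2}.
\end{equation}
It is $1/2$ for hierarchical masses and tends to $(1-r)^2/12$ for degenerate ones. For $m_2=0.1$~eV, only $5\times10^{-6}$ of all $\nu_2\to\nu_1$ decays are flips.

This changes a conclusion of Ref.~\cite{FRV}, where degenerate masses appeared favorable for telling Dirac from Majorana neutrinos. That conclusion holds for a pseudoscalar alone. Each pseudoscalar gravi-majoron comes with a scalar partner, whose rate is larger by $(m_i+m_j)^2/(m_i-m_j)^2$ and which almost always conserves helicity. A test of the full parameter space cannot rely on antineutrino appearance.

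\section{Constraints and consequences}
\label{sec:bounds}

Let $u_i=|U_{ei}|^2$, with $(u_1,u_2,u_3)=(0.676,0.302,0.022)$ in the standard octant of $\theta_{12}$. We count only decays between the solar surface and Earth, a distance $L=496$~s. A state of energy $E$ survives this path with probability $e^{-a_i/E}$, where $a_i=L\alpha_i$. All limits below are one-sided at 90\% CL.

\subsection{Solar neutrinos}
\label{sec:solar}

Limits on invisible decay~\cite{SNOdecay} do not apply, because at least half of the daughters are active. Such daughters can mask the decay~\cite{BeacomBell}, and a fit for one particular Dirac coupling shows that the constraint depends on their mass~\cite{dGWS}. We avoid this dependence by using an observable to which energetic $\nu_1$ do not contribute.

Let $\lambda(E)$ be the normalized $^8$B spectrum and $\Phi_0$ the total flux without decay. Let $w(E)$ be the neutral-current cross section on deuterium, normalized to $\int\lambda w\,dE=1$. It increases with $E$. From the spectra $n$ of all active states and $n_e$ of $\nu_e$ at Earth, we form
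\begin{equation}
\Phi_{\rm NC}=\int w\,n\,dE,\qquad \Phi_e=\int_{E_c}^\infty w\,n_e\,dE,
\end{equation}
where $E_c=5$~MeV is roughly the lowest energy at which SNO measures $n_e$. Our observable is
\begin{equation}
H=\Phi_{\rm NC}-\Phi_e/u_1 .
\end{equation}
In units of $10^6\,{\rm cm^{-2}s^{-1}}$, the combined SNO analysis~\cite{SNO} gives (Appendix~\ref{app:int})
\begin{equation}\label{eq:data}
H=2.89\pm0.30,\qquad\Phi_e=1.60\pm0.14 .
\end{equation}
We compare with the high-metallicity solar model, $\Phi_0=5.46\,(1\pm0.12)$~\cite{B16}. Its low-metallicity counterpart would strengthen our limits.

\emph{Normal ordering.}---Write $w_c=w(E_c)$ and $\kappa=1-u_2/u_1=0.553$. A neutrino produced with energy $E$ contributes to $H$ as follows.

(i) If it arrives as $\nu_1$ with energy $E'\le E$, it contributes $w(E')$ below $E_c$ and zero above. This is at most
\begin{equation}
b(E)=\min\{w(E),w_c\}.
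\end{equation}
The same bound covers sterile daughters and antineutrinos below $E_c$.

(ii) If it arrives as an undecayed $\nu_2$, it contributes $w(E)=b(E)$ below $E_c$ and $\kappa w(E)$ above.

A state that leaves the Sun as $\nu_1$ or $\nu_2$ thus contributes on average at most
\begin{equation}\label{eq:point}
b(E)+e^{-a_2/E}\,[\kappa w(E)-w_c]_+ ,
\end{equation}
where $[z]_+=\max(z,0)$. This function increases with $E$, so it remains a bound if energy is lost inside the Sun.

(iii) The fraction that leaves as $\nu_3$ is $u_3$ up to small matter corrections and is below 0.03. Decays cannot feed this heaviest state. Whatever becomes of it, it contributes at most $w(E)$.

(iv) Antineutrinos above $E_c$ would be $\overline\nu_1$ or $\overline\nu_2$, with a large $\overline\nu_e$ component. Spectrum-independent searches~\cite{BXanti,KL22} limit that component to the level of $10^4\,{\rm cm^{-2}s^{-1}}$, mostly at energies where $w<1$. We allow $0.005\,\Phi_0$ for them.

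We now average over $\lambda$. The weight $\lambda[\kappa w-w_c]_+$ has support above 5.8~MeV, integral $K=0.391$, and mean energy $\bar E=10.1$~MeV. On this support $e^{-a_2/E}$ is concave for $a_2<11.6$~MeV, so Jensen's inequality applies. With $B=\int\lambda b\,dE=0.178$ we obtain
\begin{align}
\frac H{\Phi_0}&\le0.97\left(B+Ke^{-a_2/\bar E}\right)+0.035\nonumber\\
&\le0.21+0.38\,e^{-a_2/\bar E}.\label{eq:ineq}
\end{align}
Equation~\eqref{eq:point} decreases with $a_2$, so once some $a_2$ is excluded, all larger values are too. We have not used the daughter spectrum, the helicity fractions, or the $\nu_1$--$\nu_2$ matter effect.

If theory demands $H/\Phi_0\le\rho$, the data exceed this bound by
\begin{equation}\label{eq:Z}
Z=\frac{2.89-5.46\,\rho}{\sqrt{0.30^2+(0.655\,\rho)^2}}
\end{equation}
standard deviations. Complete decay, $\rho=0.21$, gives $Z=5.3$. Requiring $Z<1.28$ gives $\rho>0.43$ and hence $a_2<5.5$~MeV. This means $\alpha_2<7.3\times10^{-12}\eV^2$, or
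\begin{equation}\label{eq:tau2}
\frac{\tau_2}{m_2}>9\times10^{-5}\seV .
\end{equation}
Equations~\eqref{eq:rate} and \eqref{eq:ratio} turn this into
\begin{subequations}\label{eq:main}
\begin{align}
y&<\frac{3.2\times10^{-3}}{\sqrt{\NN(1+r_{21})}}\label{eq:ymain}\\
\frac{\tau_3}{m_3}&>1.3\times10^{-6}\seV .\label{eq:tau3}
\end{align}
\end{subequations}
The last bound holds for any absolute mass and either neutrino nature. For Dirac neutrinos it exceeds the terrestrial limits~\cite{Gago,Porto} by more than three orders of magnitude. It relies on the sum rule and does not apply to arbitrary couplings.

\emph{Second octant.}---If $u_1$ and $u_2$ are interchanged, fast decay can imitate the $^8$B data, but not the solar data as a whole~\cite{dGWS}. The $^7$Be line at 0.862~MeV shows this directly. For $a_2\ge5.5$~MeV, fewer than $0.2\%$ of its $\nu_2$ survive. Daughters of lower energy or opposite helicity scatter less on electrons than a $\nu_1$ at the line energy. Allowing again 3\% for $\nu_3$, the apparent survival probability is at most
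\begin{equation}
0.302+0.374\times0.032<0.32 .
\end{equation}
Borexino finds $0.53\pm0.05$~\cite{BX}, which is more than $4\sigma$ higher. Equations~\eqref{eq:tau2} and \eqref{eq:main} therefore hold in this octant as well.

\emph{Inverted ordering.}---Here both heavy states decay to $\nu_3$. Equation~\eqref{eq:rate} gives $\alpha_{23}\ge\alpha_{13}$, and a $\nu_1$ daughter has less energy than its parent. The probability of not having reached the lightest state is thus at most $e^{-L\alpha_{13}/Q}$, where $Q=15.1$~MeV is the $^8$B endpoint. In either octant,
\begin{equation}
\frac{\Phi_e}{\Phi_0}\le0.022+0.654\,e^{-L\alpha_{13}/Q}.
\end{equation}
We use Eq.~\eqref{eq:Z} with the measured $\Phi_e$ in place of $H$. Complete decay is then excluded at $10\sigma$, and the right-hand side must exceed 0.243. This gives $L\alpha_{13}<16.4$~MeV. With $m_1^2-m_3^2=2.4\times10^{-3}\eV^2$,
\begin{equation}\label{eq:yIO}
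y<9.6\times10^{-4}/\sqrt{\NN}.
\end{equation}

\subsection{Solar antineutrinos}

For Majorana neutrinos with normal ordering and $m_1\to0$, antineutrino searches are more sensitive. The sum rule fixes how the three channels add. With $x=E/E'$, their $\overline\nu_e$ flux obeys
\begin{align}
\frac{d\Phi_{\overline\nu_e}}{dE}\ge{}&\Phi_0\sum_{i>j}P_i\,u_j\,\frac{\alpha_{ij}}{\alpha_i}\,e^{-a_j/E}\int_E^Q\frac{dE'}{E'}\,\lambda(E')\nonumber\\
&\times\left(1-e^{-a_i/E'}\right)(1-x)\left(1-\frac{r_{ij}}x\right).
\end{align}
The $\nu_2$ and $\nu_3$ fractions leaving the Sun at these energies are $P_2\simeq0.9$ and $P_3\ge0.022$. Decay can only lower the neutral-current rate, so we may take the SNO value $\Phi_0=5.25\times10^6\,{\rm cm^{-2}s^{-1}}$.

The signal falls steeply with energy. We therefore use only the lowest bin, 8.3--9.3~MeV, of the spectrum-independent KamLAND search, where the limit is $98\,{\rm cm^{-2}s^{-1}MeV^{-1}}$~\cite{KL22}. Define
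\begin{equation}
I(E)=\int_E^Q\lambda(E')\,\frac{E'-E}{E'^3}\,dE',\qquad\eta(z)=\frac{1-e^{-z}}z .
\end{equation}
The function $I$ is convex, so its bin average exceeds $I(8.8\MeV)\ge2.72\times10^{-4}\MeV^{-2}$ (Appendix~\ref{app:int}). The function $\eta$ is decreasing, and $1-r_{32}/x>0.94$ in this bin. For $a_2\le0.06$~MeV, the mean flux in the bin is then at least
\begin{equation}
\Phi_0\,I(8.8\MeV)\,a_2\left[0.60+0.70\,\eta\!\left(\frac{66.6\,a_2}{8.3\MeV}\right)\right].
\end{equation}
The first coefficient is $P_2u_1$. The second is $33.3\,P_3(u_1+0.93\,u_2)$ and comes from the two $\nu_3$ channels.

This flux reaches the KamLAND limit at $a_2=0.060$~MeV, and faster decay gives a larger signal. We conclude that
\begin{subequations}\label{eq:KL}
\begin{align}
\frac{\tau_2}{m_2}&>8\times10^{-3}\seV\\
\frac{\tau_3}{m_3}&>1.2\times10^{-4}\seV\\
y&<3.3\times10^{-4}.
\end{align}
\end{subequations}
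The lifetime limits are seven and five times those of Ref.~\cite{FRV}. The $\nu_3$ limit also exceeds the $7\times10^{-5}$ and $1\times10^{-5}$~s/eV found in Ref.~\cite{Picoreti} for the separate channels $\overline\nu_1$ and $\overline\nu_2$. The gain comes partly from newer data and partly from the sum rule.

\subsection{Supernova and IceCube neutrinos}

Longer baselines probe longer lifetimes, at the price of less well known sources. Equation~\eqref{eq:rate} converts any such limit into one on $y$. For inverted ordering, SN~1987A gives $\tau/m>1.2\times10^5$~s/eV~\cite{SN}, which indicates $y\lesssim2\times10^{-8}$. The same analysis finds no limit for normal ordering. IceCube limits can be much stronger than the solar ones, but they depend on the source model~\cite{Valera}. We use neither in what follows. Limits from the cosmic microwave background do not apply if the condensate forms after photon decoupling.

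\subsection{The condensate scale}

Table~\ref{tab:bounds} expresses our limits in terms of the largest condensate eigenvalue, $v_{\max}=m_{\max}/y$. In every case it lies above the range allowed for $\Lambda_G$.

\begin{table}[t]
\caption{Solar limits at 90\% CL. The first two rows hold for Dirac and Majorana neutrinos and any absolute mass. The minimal model requires $v_{\max}\lesssim1$~eV.}
\label{tab:bounds}
\begin{ruledtabular}
\begin{tabular}{lcc}
Case&$y<$&$v_{\max}>$\\
\hline
Normal ordering&$3.2\times10^{-3}$&15~eV\\
Inverted ordering&$9.6\times10^{-4}$&50~eV\\
Normal, Majorana, $m_1\to0$&$3.3\times10^{-4}$&150~eV
\end{tabular}
\end{ruledtabular}
\end{table}

The smallest coupling permitted by Eq.~\eqref{eq:need} gives a rate about 250 times the limit, and $y\sim1$ gives $10^5$ times the limit. In this entire range, solar neutrinos would reach Earth in the lightest mass state. As shown in Sec.~\ref{sec:solar}, this is excluded at more than $5\sigma$ in the standard octant and at more than $4\sigma$ in the other.

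For normal ordering, the bound extends beyond Eq.~\eqref{eq:L}. Equation~\eqref{eq:tau2} holds for any two-body decays into massless bosons, and the mode $\theta$ of Sec.~\ref{sec:higher} alone gives (Appendix~\ref{app:AG})
\begin{equation}\label{eq:general}
\alpha_2\ge\frac{\NN|G|^2(\Delta m^2_{21})^3}{16\pi\,m_2^2f^2}.
\end{equation}
Hence $m_2f>0.033\,|G|\eV^2$. Using $f=2|v_2-v_1|$ to normalize the splitting of the condensate, this implies
\begin{equation}\label{eq:slope}
|G|\,\frac{m_2-m_1}{|v_2-v_1|}<4.5\times10^{-3}.
\end{equation}
Equation~\eqref{eq:AG} keeps $|G|$ from being small. The masses would therefore have to respond to the condensate at least ten times more weakly than Eq.~\eqref{eq:need} suggests, and 200 times more weakly than for $y\sim1$.

Our argument leaves three ways out. The first is such a tuned dependence of mass on condensate, or an accidental cancellation at strong coupling, where tree-level rates are not quantitative. The second is explicit flavor breaking, for instance by hard masses, that makes the off-diagonal bosons too heavy to be emitted. The third is to raise the decay constants far above $\Lambda_G$. Each departs from the minimal model or from its stated scaling. We have not studied the case of mixed Dirac and Majorana masses.

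\section{Conclusions}
\label{sec:concl}

A condensate that produces three different neutrino masses also produces massless bosons connecting every pair of mass states. Their summed coupling is fixed by the ratio of mass to condensate. This removes the free couplings from the gravi-majoron scenario and ties all lifetimes to one parameter.

Solar data bound that parameter for both neutrino natures, both orderings, and any absolute mass. The condensate must exceed 15~eV, whereas the gravitational mechanism places it below about 1~eV. The minimal model, in the effective description in which it was proposed, is therefore excluded. We used simple analytic response functions and published flux measurements. A full fit could shift the limits, but the rate predicted by the model is too large by more than two orders of magnitude.

The lifetime limits in Eqs.~\eqref{eq:tau3} and \eqref{eq:KL} apply to any theory of the form \eqref{eq:L}, whatever the origin of $X$. For such theories with a larger symmetry-breaking scale, solar antineutrinos remain a possible signature of Majorana masses, provided that the masses are not degenerate.

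\appendix

\section{Protection of the transition charge}
\label{app:AG}

Consider a local Lagrangian for $\nu$ and $X$ that is invariant under $\mathcal G$. We assume that the coefficients of its terms bilinear in $\nu$ are smooth functions of $X$ on the scale $\Lambda$, and we work at tree level. Take the background
\begin{equation}
X_0={\rm diag}\left(\bar v-\tfrac12\Delta,\ \bar v+\tfrac12\Delta,\ v_3\right).
\end{equation}
The bilinear terms are defined for every $\Delta$, whether or not $X_0$ minimizes $V$. Reversing the signs of two flavors is an unbroken symmetry, so the $\nu_i$ do not mix.

Now set $X=RX_0R^T$ and $\nu=R\nu'$, where $R=e^{\theta(x)T}$ and the only nonzero entries of $T$ are $T_{12}=-T_{21}=1$. A constant $\theta$ drops out. After integration by parts, the term linear in $\theta$ and bilinear in $\nu'$ is therefore $\partial_\mu\theta\,J^\mu$. Between on-shell states with momentum transfer $q^2=0$,
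\begin{equation}
\langle\nu_i|J^\mu|\nu_j\rangle=iT_{ij}\,\overline u_i\left(G_{ij}\gamma^\mu+\dots\right)u_j .
\end{equation}
The dots stand for $\sigma^{\mu\nu}q_\nu$, $q^\mu$, and terms with $\gamma_5$. On contraction with $q_\mu$, the first two vanish and the last give only a pseudoscalar vertex. Up to a phase, the scalar vertex of the canonical field $f\theta$ is thus $G(m_2-m_1)/f$, with $G=G_{12}$.

Three facts constrain $G(\Delta)$. First, for $\Delta=0$ the rotation leaves $X_0$ invariant. Then $J^\mu$ is the Noether current of an unbroken symmetry, whose charge fixes $G(0)=1$. Second, $J^\mu$ is Hermitian, so $G_{21}=G_{12}^*$. Third, the constant rotation by $\pi/2$ commutes with $T$, exchanges the two states, and sends $\Delta\to-\Delta$. Together, the last two facts give
\begin{equation}
G(-\Delta)=G_{21}(\Delta)=G(\Delta)^* .
\end{equation}
Hence ${\rm Re}\,G$ is a smooth even function that equals one at $\Delta=0$, which is Eq.~\eqref{eq:AG}.

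Mixing with other massless modes cannot lower the rate. Let $\mathcal K$ be their positive kinetic matrix and $c$ the vector of their scalar vertices. The summed squared vertex is $c^\dagger\mathcal K^{-1}c$, and the Cauchy-Schwarz inequality gives
\begin{equation}
c^\dagger\mathcal K^{-1}c\ge\frac{|c_\theta|^2}{\mathcal K_{\theta\theta}}=\frac{|G|^2(m_2-m_1)^2}{f^2}.
\end{equation}
In the Dirac case, the unbroken flavor numbers combine $\theta$ with a partner into a complex field, which doubles the rate. Scalar and pseudoscalar vertices do not interfere in the total width. By Eq.~\eqref{eq:amp}, a scalar vertex $g$ contributes $|g|^2(m_1+m_2)^2\Delta m_{21}^2/(16\pi m_2^2)$ to $\alpha_2$, and Eq.~\eqref{eq:general} follows.

Loops of the light bosons are not covered by this argument. They are of relative order $y^2/16\pi^2$, up to logarithms.

\section{Solar response integrals}
\label{app:int}

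With energies in MeV, we use the standard approximation~\cite{Raffelt}
\begin{equation}
\lambda(E)=C\,E^2(Q-E)^{2.75},
\end{equation}
where $C=8.52\times10^{-6}$ and $Q=15.1$. We approximate the shape of the neutral-current cross section~\cite{NSGK} by
\begin{equation}
w(E)=(E-2.2)^{2.3}/48.9 .
\end{equation}
Sums in steps of 1~MeV over Table~\ref{tab:w} give $w_c=0.218$, $B=0.178$, $K=0.391$, and $\bar E=10.1$. The moments $M_k=\int_{E_c}^Q\lambda w\,(E-10)^k\,dE$ are
\begin{equation}
(M_0,M_1,M_2)=(0.978,\,-0.46,\,4.2).
\end{equation}

\begin{table}[b]
\caption{Spectrum and normalized neutral-current cross section, with $E$ in MeV and $\lambda$ in MeV$^{-1}$.}
\label{tab:w}
\begin{ruledtabular}
\begin{tabular}{rcc@{\qquad}rcc}
$E$&$\lambda$&$w$&$E$&$\lambda$&$w$\\
\hline
3&0.0728&0.012&9&0.0997&1.681\\
4&0.1021&0.079&10&0.0752&2.304\\
5&0.1231&0.218&11&0.0499&3.041\\
6&0.1331&0.441&12&0.0276&3.895\\
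7&0.1315&0.754&13&0.0111&4.871\\
8&0.1196&1.166&14&0.0022&5.971
\end{tabular}
\end{ruledtabular}
\end{table}

SNO~\cite{SNO} reports $\Phi_B=(5.25\pm0.20)\times10^6\,{\rm cm^{-2}s^{-1}}$ and a daytime $\nu_e$ spectrum $\Phi_B\lambda\sum_kc_k(E-10)^k$, with $c_0=0.317\pm0.018$, $c_1=0.0039\pm0.008$, and $c_2=-0.0010\pm0.0033$. We read this fit as a measurement of $\Phi_{\rm NC}=\Phi_B$ and of $n_e$ above $E_c$. In doing so we neglect the small electron-scattering sample, whose interpretation depends on the shape of the total flux.

Adding the errors of the $c_k$ in quadrature gives $\Phi_e/\Phi_B=\sum_kc_kM_k=0.304\pm0.023$. This ratio is anticorrelated with $\Phi_B$. To be conservative, we add the two errors linearly in $H$ and in quadrature in $\Phi_e$. The result is Eq.~\eqref{eq:data}.

Finally, we write
\begin{equation}
I(E)=C\int_E^Q(Q-E')^{2.75}(E'-E)\,\frac{dE'}{E'} .
\end{equation}
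With $D=Q-E$, the weight multiplying $1/E'$ has integral $D^{4.75}/(3.75\times4.75)$ and mean $E+2D/5.75$. Since $1/E'$ is convex,
\begin{equation}
I(E)\ge\frac{C\,D^{4.75}}{17.82\,(E+2D/5.75)},
\end{equation}
which gives $I(8.8)\ge2.72\times10^{-4}$.

\end{document}
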